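\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fl}{\mathfrak l}
\newcommand{\cE}{\mathcal E}
\newcommand{\sqth}{\sqrt{-3}}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Tate}{Tate}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\title{On the equation $a^2+3b^6=c^n$ and a product of two theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Koutsianas's theorem that, up to signs,
$47^2+3\cdot 2^6=7^4$ is the only primitive solution of $a^2+3b^6=c^n$ with
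$n\geq 3$. For all prime exponents $p\geq 7$, products of two theta series of
$\QQ(\sqth)$ give both the irreducibility of the Frey representation and the
elimination of the CM forms. The exponents $3,4,5$ are settled by descent and a
$3$-adic calculation done by hand.
\end{abstract}

\maketitle

\section{Introduction}

Frey curves and modular forms, the tools behind Wiles's proof of Fermat's Last
Theorem, have since been applied to many equations of the shape
$Aa^p+Bb^q=Cc^r$; a survey is given in \cite{BCDY}. Call an integer solution
\emph{primitive} when $ab\neq 0$ and no two of $a,b,c$ have a common factor. Our
aim is a simpler proof of the following result of Koutsianas \cite{Kou}.

\begin{thm}\label{thm:main}
If $n\geq 3$ and $(a,b,c)$ is a primitive solution of
\begin{equation}\label{eq:main}
a^2+3b^6=c^n,
\end{equation}
then $n=4$ and $(a,b,c)=(\pm47,\pm2,\pm7)$.
\end{thm}

The main obstacle is the trivial solution $(1,0,1)$, because of which newforms
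with complex multiplication survive level lowering. For primes $n=p\geq 11$, the
proof in \cite{Kou} relies on Ellenberg's three theorems about $\QQ$-curves with
Borel, split Cartan and nonsplit Cartan level structure \cite{Ell}. The last of
these needs a nonzero twisted $L$-value, which is supplied by analytic estimates
for $p\geq 137$ \cite{DU} and by computer for smaller $p$. The prime $13$ needs
extra arguments, and the exponents $4,5,7$ need Magma computations over number
fields. We know of no other complete proof. The papers \cite{PV,GPV} extend the
$\QQ$-curve method to $a^2+db^6=c^p$, and the recent elimination of CM forms for
other signatures in \cite{CPV} is conditional and asymptotic.

We keep the Frey curve and the level $972$ of \cite{Kou}. In place of Ellenberg's
theorems we prove one statement, Proposition \ref{prop:key}: if an elliptic curve
over $\QQ(\sqth)$ has a $3$-isogeny and a multiplicative prime not dividing $6$,
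then its $p$-torsion is absolutely irreducible for every $p\geq5$. Instead of
searching for a newform of rank zero, we write down a cusp form all of whose
components have rank zero, namely the cuspidal part of $\theta(q)\theta(q^{p^2})$,
where $\theta$ is the theta series of $\QQ(\sqth)$. The coefficient that has to be
a unit in Mazur's method then turns out to be $12(p^2-1)$. No estimate is needed,
and the exponents $7$ and $13$ become part of the general case.

The argument at the cusps is Mazur's \cite{Maz}, which Darmon and Merel \cite{DM}
first applied to a nonsplit Cartan structure combined with a $3$-isogeny. The
passage from that structure to level $p^2$ goes back to Chen \cite{Chen}. That
products of weight one Eisenstein series detect nonzero central values is an
instance of Rankin's method, exploited in \cite{Gross,BG}. Parent \cite{Par} used
Gross's formula to obtain formal immersions, and Yap \cite{Yap} has recently
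obtained explicit differentials of rank zero on $X_0(p)$ in a different way. For
$n=4$ we pass to curves $Ax^6+By^6=Cz^3$, as Bremner and Tzanakis do in \cite{BT},
and then use elliptic curve Chabauty \cite{FW,Bruin} over $\QQ(\sqrt3)$. For $n=5$
we start from the same factorization as \cite{Kou}, where the curve $y^2=x^3+180$
also appears.

Section \ref{sec:prelim} collects standard facts, and Section \ref{sec:frey}
describes the Frey curve. Section \ref{sec:proof} deduces Theorem \ref{thm:main}
for prime exponents $p\geq 7$ from Proposition \ref{prop:key}, which is proved in
Section \ref{sec:CM}. Section \ref{sec:small} treats $n=3,4,5$, and the Chabauty
argument for $n=4$ is in Appendix \ref{sec:appendix}.

The deep results we quote are Serre's modularity conjecture and the theorem of
Kolyvagin and Logachev, both of which also underlie \cite{Kou}. From tables we take
the list of newforms of level $972$ with their coefficients $a_5$, and the rational
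points of $y^2=x^3-3$ and $y^2=x^3+27$. Every other calculation is done in the text.

\section{Preliminaries}\label{sec:prelim}

Throughout, $K=\QQ(\sqth)$ and $\chi$ is its quadratic character.

\subsection{Integrals}
Let $\omega$ be a regular differential on a smooth projective curve $X$ over
$\overline\QQ_\ell$ with Jacobian $J$. The logarithm of $J$ defines integrals
$\int_P^Q\omega$, linear in $\omega$, with the following properties (see
\cite[Sections 3 and 7]{Sto}).
\begin{itemize}
\item The map $\sum[Q_i-P_i]\mapsto\sum\int_{P_i}^{Q_i}\omega$ is a homomorphism
$J(\overline\QQ_\ell)\to\overline\QQ_\ell$. It factors through any quotient of $J$
from which $\omega$ is pulled back.
\item Along an analytic map from an open disc to $X$, the integral is computed by
integrating the power series of $\omega$ term by term.
\end{itemize}

\subsection{Modular forms}
Write $\Tate(q)=\mathbb G_m/q^\ZZ$, with coordinate $u$ on $\mathbb G_m$. As in
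\cite{Katz}, a modular form of weight $k$ assigns to an elliptic curve with level
structure an element of the $k$-th tensor power of its invariant differentials. Its
expansions at the cusps are its values on Tate curves, divided by $(du/u)^k$. A cusp
form of weight $2$ is identified with a regular differential on the modular curve,
in such a way that $(du/u)^2$ on $\Tate(q)$ corresponds to $dq/q$.

The space $S_2(\Gamma_0(N))$ is the orthogonal sum of the spaces $V_f(N)$, where
$f$ runs over the newforms of level $N_f\mid N$ and $V_f(N)$ is spanned by the
$f(q^d)$ with $dN_f\mid N$. Let $W_N$ be the sum of those $V_f(N)$ for which
\[
L(f,1)\,L(f\otimes\chi,1)\neq0 .
\]
For such $f$, the abelian variety $A_f$ has finitely many points over $K$
(Kolyvagin--Logachev \cite{KL}; see also \cite[Corollary 14.3]{Kato}).

\begin{lem}\label{lem:vanish}
Let $g\in W_N$ have algebraic coefficients, let $P_1+\dots+P_m$ be a $K$-rational
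divisor on $X_0(N)$, and let $Q_1,\dots,Q_m$ be cusps. Then
$\sum_i\int_{Q_i}^{P_i}g\,dq/q=0$ for every embedding
$\overline\QQ\to\overline\QQ_\ell$.
\end{lem}

\begin{proof}
By linearity we may take $g=f(q^d)$. The differential is then pulled back along a
map $J_0(N)\to A_f$ defined over $\QQ$. The class of $\sum[P_i-\infty]$ is
$K$-rational, so its image in $A_f$ is torsion. The class of $\sum[\infty-Q_i]$ is
torsion by the Manin--Drinfeld theorem \cite{Dri}.
\end{proof}

\subsection{Descent}
Let $F$ be a number field, $k\neq0$ an integer of $F$, and $L=F(\sqrt k)$. Put
$E_k\colon y^2=x^3+k$. We recall the classical descent by $3$-isogeny (see
\cite[Section 8.4]{Coh} and \cite[Section X.4]{Sil}). There are isogenies
$E_k\to E_{-27k}\to E_k$ over $F$ whose composite is multiplication by $3$. There is
also a homomorphism
\[
\delta_k\colon E_k(F)\to L^*/L^{*3},\qquad (x,y)\mapsto y+\sqrt k\quad(x\neq0),
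\]
whose kernel is the image of $E_{-27k}(F)$. If $\sqrt k\in F$, the points
$(0,\pm\sqrt k)$ have order $3$ and are sent to $(2\sqrt k)^{\pm1}$. The values of
$\delta_k$ have valuation divisible by $3$ at all primes not dividing $2k$, and
\begin{equation}\label{eq:descent}
[E_k(F):3E_k(F)]\leq\#\im\delta_k\cdot\#\im\delta_{-27k}.
\end{equation}

\section{The Frey $\QQ$-curve of a solution}\label{sec:frey}

\begin{lem}\label{lem:c}
A primitive solution of \eqref{eq:main} with $n\geq3$ has $|c|>1$ and
$\gcd(c,30)=1$.
\end{lem}

\begin{proof}
We have $c^n\geq4$. If $c$ were even, $a$ and $b$ would be odd and
$c^n\equiv4\pmod 8$. If $3\mid c$ then $3\mid a$. Finally, $-3$ is not a square
modulo $5$.
\end{proof}

For the rest of this section $n=p\geq7$ is prime. Put $z=a+b^3\sqth$. Then
$z\bar z=c^p$, and $z,\bar z$ are coprime because a common prime would divide $2a$
and $c$. The Frey curve of \cite{Kou} is
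\[
E\colon y^2+2\alpha xy+2\beta y=x^3,\qquad \alpha=3b\sqth,\quad\beta=-6z .
\]
The point $(0,0)$ has order $3$, and
\[
\Delta=-2^83^7z^3\bar z,\qquad c_4=216\,b\sqth\,(9\bar z-z).
\]

\begin{lem}\label{lem:reduction}
The curve $E$ has good reduction away from $6c$. At each prime $\fl\mid c$ it has
multiplicative reduction, with $p\mid v_\fl(\Delta)$. At $(2)$ and $(\sqth)$ it has
additive, potentially good reduction, with conductor exponents $2$ and $8$.
\end{lem}

\begin{proof}
A prime $\fl\mid c$ divides exactly one of $z,\bar z$, to a power divisible by $p$.
It does not divide $6b$, so it does not divide $c_4$. At $(2)$ and $(\sqth)$ the
invariant $j=c_4^3/\Delta$ is integral, $v(2\alpha)\geq1$ and $v(2\beta)=2$. Tate's
algorithm therefore reaches type $IV^*$ with no change of coordinates. The conductor
exponent is $v(\Delta)-6$, and $v(\Delta)$ is $8$ and $14$ respectively.
\end{proof}

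\begin{lem}\label{lem:isogeny}
There is a $3$-isogeny $\mu$ over $K$ from $E$ to its conjugate $\bar E$ such that
$\bar\mu\circ\mu=3$.
\end{lem}

\begin{proof}
Complete the square to write $E$ as $y^2=x^3+(\alpha x+\beta)^2$. V\'elu's formulas
give a $3$-isogeny, preserving $dx/y$, onto
\[
y^2=x^3-3\bigl(\alpha x+3\beta-\tfrac49\alpha^3\bigr)^2=x^3-3(\alpha x+3\bar\beta)^2 .
\]
The substitution $(x,y)=(-3X,-3\sqth\,Y)$ turns this curve into $\bar E$. The
resulting isogeny $\mu$ pulls $dX/Y$ back to $\sqth\,dx/y$, so $\bar\mu\circ\mu$
multiplies $dx/y$ by $3$.
\end{proof}

Thus $\ZZ[\sqrt3]$ acts over $\QQ$ on the abelian surface $A=\Res_{K/\QQ}E$. Choose
a prime $\fp\mid p$ of $\ZZ[\sqrt3]$, with residue field $\FF$, and let
$\rho\colon G_\QQ\to\GL_2(\FF)$ be the representation on $A[\fp]$. As $G_K$-modules,
$T_pA=T_pE\oplus\mu T_pE=T_pE\otimes\ZZ[\sqrt3]$, and so
\begin{equation}\label{eq:restriction}
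\rho|_{G_K}\simeq E[p]\otimes\FF .
\end{equation}
Since $A$ has real multiplication, $\det\rho$ is the cyclotomic character, and at a
good prime $\ell\neq p$ the trace of $\rho(\Frob_\ell)$ is the reduction of the
Frobenius trace $a_\ell(A)\in\ZZ[\sqrt3]$, which has absolute value at most
$2\sqrt\ell$ (see \cite{Rib}).

\begin{prop}\label{prop:rho}
The representation $\rho$ has Serre weight $2$ and conductor $972$, and
$(\Tr\rho(\Frob_5))^2\in\{0,3,12\}$.
\end{prop}

\begin{proof}
The field $K$ is unramified outside $3$. So \eqref{eq:restriction} and Lemma
\ref{lem:reduction} show that $\rho$ is unramified outside $6p$ and finite at $p$,
and its weight is $2$ by \cite[Section 2.8]{Ser}. At $(2)$ and $(\sqth)$, inertia
acts on $T_pE$ through a group of order prime to $p$. Hence $E[p]$ has no inertia
invariants there and has conductor exponents $2$ and $8$. The exponent of $\rho$ at
$2$ is therefore $2$. At $3$, the representation $\rho\oplus(\rho\otimes\chi)$
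induced from \eqref{eq:restriction} has exponent $8+2=10$. Its two summands have
equal exponents, because $\chi$ is tame and neither has inertia invariants. The
conductor is thus $2^23^5=972$.

By Lemma \ref{lem:c}, $A$ has good reduction at $5$. As $5$ is inert in $K$,
$\Frob_5$ exchanges the two summands of $T_pA$, so the trace of $a_5(A)$ down to
$\QQ$ is zero. Hence $a_5(A)=m\sqrt3$ with $m\in\ZZ$ and $3m^2\leq20$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
Every $n\geq3$ is divisible by $4$ or by an odd prime, and $\pm7$ is not a proper
power. It is therefore enough to treat $n=4$ and odd primes $n$. The cases
$n=3,4,5$ are done in Section \ref{sec:small}, so let $n=p\geq7$ be prime.

By Lemmas \ref{lem:c} and \ref{lem:reduction}, $E$ has a multiplicative prime not
dividing $6$. Proposition \ref{prop:key} below shows that $\rho|_{G_K}$ is
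absolutely irreducible. Serre's conjecture \cite{Ser}, proved in \cite{KW,Kis},
says that an odd absolutely irreducible representation arises from a newform with
its own weight, conductor and character. By Proposition \ref{prop:rho}, $\rho$
arises from a newform $f\in S_2(\Gamma_0(972))$. This form does not have CM by $K$,
again because $\rho|_{G_K}$ is absolutely irreducible.

Counting Galois conjugates separately, there are twelve newforms of level $972$
\cite[space 972.2.a]{LMFDB}. Four have CM by $K$. For the other eight, $a_5(f)$ is a
root of
\[
(X^2-18)(X^3-9X-9)(X^3-9X+9).
\]
So $a_5(f)^2$ is a root of $h(S)=(S-18)\bigl(S(S-9)^2-81\bigr)$. By Proposition
\ref{prop:rho}, $p$ divides one of
\[
h(0)=2\cdot3^6,\qquad h(3)=-5\cdot3^4,\qquad h(12)=-2\cdot3^4,
\]
which is impossible.
\end{proof}

\section{Irreducibility and the CM forms}\label{sec:CM}

In this section $p\geq5$ is any prime, $p^*=\chi(p)p$, and
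\[
\theta(q)=\sum_{m,n\in\ZZ}q^{m^2+mn+n^2}=1+\sum_{n\geq1}r(n)q^n=1+6q+6q^3+\cdots,
\qquad r(n)=6\sum_{d\mid n}\chi(d).
\]
This is a modular form of weight $1$, level $3$ and character $\chi$. Its square is
an Eisenstein series, since $S_2(\Gamma_0(3))=0$.

\begin{lem}\label{lem:rankin}
For $M\in\{p,p^2\}$, the cuspidal part of
$\theta(q)\theta(q^M)\in M_2(\Gamma_0(3M))$ lies in $W_{3M}$.
\end{lem}

\begin{proof}
Let $g\in V_f(3M)$, where $L(f,1)L(f\otimes\chi,1)=0$. We must show that $g$ is
orthogonal to $\theta(q)\theta(q^M)$. Write $q=e^{2\pi i\tau}$, and for $m\mid M$ put
\[
\cE_{3m}(\tau,s)=\frac12\sum_{\substack{\gcd(u,v)=1\\ 3m\mid u}}
\frac{\chi(v)\,(\operatorname{Im}\tau)^s}{(u\tau+v)\,|u\tau+v|^{2s}} .
\]
By a theorem of Hecke, $\cE_3(\tau,s)$ continues analytically to $s=0$, where its
value is $\theta(q)$ (see \cite[Section 7.2]{Miy}). Dividing each pair $(Mu,v)$ by
its greatest common divisor $e$ gives
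\[
M^{-s}\cE_3(M\tau,s)=\cE_{3M}(\tau,s)+\sum_{1<e\mid M}\frac{\chi(e)}{e^{1+2s}}
\bigl(\cE_{3M/e}(\tau,s)-\cE_{3pM/e}(\tau,s)\bigr).
\]
So it suffices to show that each Petersson product
$\langle g,\theta\,\cE_{3m}(\cdot,\bar s)\rangle$ vanishes at $s=0$.

The second argument has level $3m$, so we may replace $g$ by its trace
$\sum b_nq^n$ to level $3m$. The trace commutes with the Hecke operators prime to
$3p$, so this form is zero or lies in $V_f(3m)$. Unfolding turns the product into
$(4\pi)^{-s-1}\Gamma(s+1)\sum b_nr(n)n^{-s-1}$, and Rankin's identity
\cite[Lemma 1]{Shi} gives
\[
\sum_{n\geq1}\frac{b_nr(n)}{n^{s+1}}
=\frac{L^*(f,s+1)\,L^*(f\otimes\chi,s+1)}{L^*(\chi,2s+1)}
\sum_{n=3^ip^j}\frac{b_nr(n)}{n^{s+1}} ,
\]
where $L^*$ omits the Euler factors at $3$ and $p$. The last sum converges
absolutely for $\operatorname{Re}s>-1/2$, and $L^*(\chi,1)\neq0$. Hence the
expression vanishes at $s=0$.
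\end{proof}

We regard $X_0(3p^2)$ over $\QQ$ as classifying quadruples $(E,C,H,H')$, where
$C\subset E$ has order $3$ and $H,H'\subset E$ are distinct subgroups of order $p$.
The corresponding cyclic isogeny of degree $3p^2$ is $E/H\to E\to E/(H'+C)$.

The form $\theta$ assigns a differential $\theta(E,Q)$ to a curve with a point $Q$
of order $3$, and $\theta(E,-Q)=-\theta(E,Q)$. Let $\theta_H$ be the pullback to $E$
of $\theta(E/H,Q)$. Take $(E,Q)=(\Tate(T^p),\zeta_3)$. The quotient by
$\langle\zeta T\rangle$, for $\zeta\in\mu_p$, is $\Tate(\zeta T)$ via $u\mapsto u$,
and the quotient by $\mu_p$ is $\Tate(T^{p^2})$ via $u\mapsto u^p$. The expansions
are therefore
\begin{equation}\label{eq:expansions}
\theta=\theta(T^p),\qquad \theta_{\langle\zeta T\rangle}=\theta(\zeta T),\qquad
\theta_{\mu_p}=p^*\theta(T^{p^2}).
\end{equation}
Now define
\begin{equation}\label{eq:G}
G_{H,H'}=(p^*-1)(\theta_H\theta_{H'}-\theta^2)-(\theta_H-\theta_{H'})^2 .
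\end{equation}
This does not depend on the generator $Q$ of $C$, so it is a modular form $G$ of
weight $2$ on $X_0(3p^2)$.

\begin{lem}\label{lem:G}
The form $G$ is cuspidal and lies in $W_{3p^2}$.
\end{lem}

\begin{proof}
We claim that at each cusp there is a number $\kappa$ such that the constant term of
$\theta^2$ is $\kappa^2$, and that of $\theta_H$ is $\kappa$ if $H\neq\mu_p$ and
$p^*\kappa$ if $H=\mu_p$. When $C=\mu_3$ this is \eqref{eq:expansions}, with
$\kappa=1$. Otherwise $(E,Q)=(\Tate(w^3),w)$; let $\kappa_0$ be the constant term of
$\theta$ on this pair. The quotient by $\mu_p$ is $(\Tate(w^{3p}),w^p)$, which gives
$p\kappa_0$. Any other $H$ is $\langle s^3\rangle$ with $s^p=w$, and the quotient is
$(\Tate(s^3),s^{\chi(p)})$, which gives $\chi(p)\kappa_0$. So the claim holds with
$\kappa=\chi(p)\kappa_0$. At most one of $H,H'$ is $\mu_p$, and substituting in
\eqref{eq:G} gives constant term $0$ in either case.

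The usual $q$-expansion on $X_0(3p^2)$ is taken at
$(\Tate(q^p),\mu_3,\langle q\rangle,\mu_p)$. Up to a constant factor, that of $G$ is
\[
p^*(p^*+1)\,\theta(q)\theta(q^{p^2})-\theta(q)^2-(p^*-1)\,\theta(q^p)^2
-p^2\,\theta(q^{p^2})^2 .
\]
The three squares are Eisenstein series, so Lemma \ref{lem:rankin} applies.
\end{proof}

\begin{prop}\label{prop:key}
Let $E/K$ be an elliptic curve with a $K$-rational subgroup $C$ of order $3$ and
with multiplicative reduction at a prime $\fl\nmid6$. Then $E[p]$ is an absolutely
irreducible $G_K$-module for every prime $p\geq5$.
\end{prop}

\begin{proof}
Let $\ell$ be the residue characteristic of $\fl$, and embed $\overline\QQ$ in
$\overline K_\fl$. Since $\ell$ is odd and $K_\fl/\QQ_\ell$ is unramified, we have
$|t^n/n|<|t|$ whenever $n\geq2$, $t\in K_\fl$ and $0<|t|<1$. For such $t$,
\begin{equation}\label{eq:nonzero}
\sum_{n\geq1}\frac{c_nt^n}{n}\neq0\qquad\text{if $|c_1|=1$ and all $|c_n|\leq1$.}
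\end{equation}

Over $\overline K_\fl$, every curve $K$-isogenous to $E$ is a Tate curve with
parameter in $K_\fl$, by an isomorphism that respects the Galois action up to sign.
If a $K$-rational subgroup $H\subset E$ of prime order $m$ is not $\mu_m$, then the
$K$-rational subgroup $E[m]/H$ of $E/H$ is $\mu_m$. Replacing $E$ by $E/C$ if
necessary, we may assume that $C=\mu_3$.

\emph{Suppose that $E[p]$ is reducible over $\FF_p$.} By the same device we may
assume that the stable line is $\mu_p$. This gives a point $P\in X_0(3p)(K)$ of the
form $(\Tate(t),\mu_{3p})$ with $t\in K_\fl$. The Eisenstein series of weight $2$ on
$\Gamma_0(3p)$ are spanned by $E_2(q)-dE_2(q^d)$ for $d=3,p,3p$, where
$E_2=1-24\sum\sigma_1(n)q^n$, so they all satisfy $a_2=3a_1$. The form
$\theta(q)\theta(q^p)=1+6q+0q^2+\cdots$ does not. By Lemma \ref{lem:rankin},
$W_{3p}$ is nonzero, so it contains a newform $\sum a_nq^n$. Lemma \ref{lem:vanish}
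gives $\sum a_nt^n/n=0$. As $a_1=1$ and the $a_n$ are algebraic integers, this
contradicts \eqref{eq:nonzero}.

\emph{Suppose that $E[p]$ is irreducible, but not absolutely.} Then
$\End_{G_K}E[p]=\FF_{p^2}$, and $G_K$ acts through $\FF_{p^2}^*$. Choose
$\iota\in\FF_{p^2}\setminus\FF_p$ with $\iota^2\in\FF_p$. It permutes the $p+1$
subgroups $H$ of order $p$ as an involution without fixed points, and it commutes
with $G_K$. Hence
\[
D=\sum_H\,(E,C,H,\iota H)
\]
is a $K$-rational divisor on $X_0(3p^2)$.

Write $E=\Tate(t^p)$, with $t$ chosen so that $\iota\mu_p=\langle t\rangle$. The
decomposition group at $\fl$ preserves the line $\mu_p$, so it acts through
$\FF_p^*$ and preserves every line $\langle\zeta t\rangle$. It therefore fixes every
$\zeta t$, that is, $t\in K_\fl$ and $\mu_p\subset K_\fl$. This forces
$\ell\equiv\pm1\pmod p$. In particular $\ell\geq2p-1$, and $\ell\nmid12(p^2-1)$.

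Replace $t$ by a variable $T$ in the open unit disc, keeping the permutation $\iota$
of the subgroups $\mu_p$ and $\langle\zeta T\rangle$. This joins each point of $D$
to a cusp. By \eqref{eq:expansions}, each $G_{H,H'}$ lies in $T\,\ZZ[\mu_p][[T]]$,
and its coefficient of $T$ is
\[
\begin{cases}
6(p^*-1)(\zeta+\zeta')&\text{if }\{H,H'\}=\{\langle\zeta T\rangle,\langle\zeta'T\rangle\},\\
6(p^*-1)(p^*+2)&\text{if }\{H,H'\}=\{\langle T\rangle,\mu_p\}.
\end{cases}
\]
Put $\sum_HG_{H,\iota H}=\sum c_nT^n$. Each pair $\{H,\iota H\}$ occurs twice, so
\[
c_1=12(p^*-1)\Bigl(p^*+2+\sum_{\zeta\neq1}\zeta\Bigr)=12(p^2-1),
\]
which is a unit at $\ell$. On $\Tate(T^p)$ we have $dq/q=p\,dT/T$. Lemmas
\ref{lem:vanish} and \ref{lem:G}, applied to $D$, now give $p\sum c_nt^n/n=0$. This
again contradicts \eqref{eq:nonzero}.
\end{proof}

\section{The small exponents}\label{sec:small}

It remains to treat $n=3,4,5$. From Cremona's tables \cite{Cre}, at conductors $972$
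and $144$, we take
\begin{equation}\label{eq:tables}
E_{-3}(\QQ)=\{O\},\qquad E_{27}(\QQ)=\{O,(-3,0)\}.
\end{equation}
The other descents that we need are covered by one lemma. Let $\epsilon=2+\sqrt3$ be
the fundamental unit of $\ZZ[\sqrt3]$.

\begin{lem}\label{lem:delta}
The map $\delta_k$ is trivial in each of the following cases:
\begin{enumerate}
\item $F=\QQ$ and $k=180$ or $4500$;
\item $F=\QQ$ and $k=-27\cdot180$ or $-27\cdot4500$;
\item $F=\QQ(\sqrt3)$ and $k=-81\epsilon^2$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the following element $g$ and prime $\fq$ of $L=F(\sqrt k)$.
\[
\begin{array}{c|c|c|c|c|c}
 &L&\text{class number}&g&\fq\text{ above}&v_\fq(2\sqrt k)\\ \hline
(1)&\QQ(\sqrt5)&1&(1+\sqrt5)/2&2&2\\
(2)&\QQ(\sqrt{-15})&2&(1+\sqrt{-15})/(1-\sqrt{-15})&3&5\\
(3)&\QQ(\zeta_{12})&1&\zeta_3&2&2
\end{array}
\]
Let $(x,y)\in E_k(F)$, $\xi=y+\sqrt k$ and $\xi'=y-\sqrt k$, so that $\xi\xi'=x^3$.
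At a prime of $L$ that is not split over $F$, the valuations of $\xi$ and $\xi'$ are
equal, hence divisible by $3$. The only split primes dividing $2k$ are the two
primes above $2$ in case (2). There the valuations of $\xi$ add up to a multiple of
$3$, and those of $g$ are $2$ and $-2$. Modulo cubes, the units of $L$ are generated
by $g$ in case (1), are trivial in case (2), and are generated by $g$ and $\epsilon$
in case (3), where $\epsilon$ is excluded because the norm of $\xi$ to $F$ is a cube.
So in all cases $\xi$ equals some $g^e$ modulo cubes, and so does
$\xi'/\xi=\xi\,(x/\xi)^3$.

The prime $\fq$ is not split and $\xi-\xi'=2\sqrt k$. So $v_\fq(\xi)$ is a multiple
of $3$ not exceeding $v_\fq(2\sqrt k)$, and the table gives
$\xi'/\xi=1-2\sqrt k/\xi\equiv1\pmod{\fq^2}$. But $g$ is not a cube modulo $\fq^2$.
Indeed, in cases (1) and (3) it generates $\FF_4^*$ modulo $\fq$. In case (2) we have
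$g\equiv1+2\sqrt{-15}\pmod3$, while the cubes of units modulo $3$ are $\pm1$. Hence
$3\mid e$.
\end{proof}

\subsection{Case $n=3$:}
A solution gives the point $(c/b^2,a/b^3)$ of $E_{-3}(\QQ)$, contrary to
\eqref{eq:tables}.

\subsection{Case $n=4$:}
Since $c$ is odd, reduction modulo $4$ shows that $a$ is odd and $b$ is even. The
coprime positive integers $(c^2\pm a)/2$ have product $48(b/2)^6$. They are therefore
$\{y^6,48x^6\}$ or $\{3y^6,16x^6\}$, with $b=\pm2xy$ and $y$ odd. The second pair
gives $c^2\equiv3\pmod4$, so $c^2=y^6+48x^6$ with $\gcd(y,6)=1$. In turn, the coprime
positive integers $(|c|\pm y^3)/2$ have product $12x^6$. After changing the sign of
$y$ if necessary, we obtain coprime nonzero $r,s$ with $x=\pm rs$ and
\[
y^3=r^6-12s^6\qquad\text{or}\qquad y^3=4r^6-3s^6 .
\]
The first equation gives the point $(-3y/r^2,18s^3/r^3)$ of $E_{27}(\QQ)$, contrary
to \eqref{eq:tables}.

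In the second, $3\nmid r$ because $3\nmid y$, and $3\nmid s$ because $4$ is not a cube
modulo $9$. Choose signs so that $r\equiv s\equiv1\pmod3$. The factors
$2r^3\pm s^3\sqrt3$ of $y^3$ are coprime in the principal ideal domain
$\ZZ[\sqrt3]$, so
\[
2r^3+s^3\sqrt3=\epsilon^{1+j}\gamma^3,\qquad j\in\{0,\pm1\},\quad\gamma\in\ZZ[\sqrt3].
\]
Modulo $3$ the left side is $\epsilon$, and $\gamma^3\equiv\pm1$. As
$\epsilon\not\equiv\pm1$, we get $j=0$. Thus $(r/s,\gamma/s)$ lies on the cubic
\[
\mathcal C\colon\ \epsilon Y^3=2X^3+\sqrt3 .
\]
The next statement is proved in Appendix \ref{sec:appendix}.

\begin{prop}\label{prop:chabauty}
If $(X,Y)\in\mathcal C(\QQ(\sqrt3))$ and $X\in\QQ\cap(1+3\ZZ_3)$, then $X=1$.
\end{prop}

It follows that $r=s=y=1$, and so $(a,b,c)=(\pm47,\pm2,\pm7)$.

\subsection{Case $n=5$:}
Let $k=180$ or $4500$. By Lemma \ref{lem:delta} and \eqref{eq:descent}, the group
$E_k(\QQ)$ is finite of order prime to $3$. Its order divides both
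$\#E_k(\FF_{11})=12$ and $\#E_k(\FF_{17})=18$, and is odd because $k$ is not a cube.
So $E_k(\QQ)=\{O\}$.

Given a solution, $a+b^3\sqth$ is coprime to its conjugate, so it is a fifth power
$\gamma^5$ in $\ZZ[\zeta_3]$. It is congruent to $1$ modulo $2$, hence so is
$\gamma$. Thus $\gamma=u+v\sqth$ with coprime integers $u,v$, and
\[
b^3=v\,(5u^4-30u^2v^2+9v^4)=v\,(5w^2-36v^4),\qquad w=u^2-3v^2 .
\]
If $5\nmid v$, the two factors are coprime, and we write them as $r^3$ and $s^3$. If
$5\mid v$, their greatest common divisor is $5$ and the second is not divisible by
$25$, so they are $25r^3$ and $5s^3$. We obtain, respectively,
\[
(25w)^2=(5s)^3+4500\,(r^2)^6\qquad\text{or}\qquad w^2=s^3+180\,(5r^2)^6 .
\]
Since $r\neq0$, this gives an affine rational point on $E_{4500}$ or $E_{180}$, a
contradiction.

\section{Appendix}\label{sec:appendix}

Here we prove Proposition \ref{prop:chabauty}. Let $F=\QQ(\sqrt3)$, and regard
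$\mathcal C$ as an elliptic curve over $F$ with origin $P_0=(1,1)$.

\begin{lem}\label{lem:rank}
The group $\mathcal C(F)$ has rank at most $1$.
\end{lem}

\begin{proof}
A diagonal cubic whose coefficients have product $d$ has Jacobian $E_{-432d^2}$.
Hence $\mathcal C\simeq E_{-27k}$ with $k=3\epsilon^2$. The map $\delta_{-27k}$ is
trivial by Lemma \ref{lem:delta}. The image of $\delta_k$ lies in the subgroup of
$F^*/F^{*3}$ generated by $\epsilon$, $2$ and $\sqrt3$, which has order $27$.

This image does not contain $2$. Otherwise $y+\sqrt k=2u^3$ and $y-\sqrt k=4v^3$ for
some $u,v\in F^*$, so that $u^3-2v^3=\epsilon\sqrt3$. The cube of a unit of
$\ZZ_3[\sqrt3]$ is $\pm1$ modulo $3\sqrt3$. So the valuation of $u^3-2v^3$ at
$\sqrt3$ is $0$ or $2$ modulo $3$, and cannot be $1$.

By \eqref{eq:descent}, $[E_k(F):3E_k(F)]\leq9$. As $E_k(F)$ contains a point of order
$3$, its rank is at most $1$, and $\mathcal C$ is isogenous to $E_k$.
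\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chabauty}]
Let $R=\ZZ_3[\sqrt3]$, and let $\lambda(P)=\int_{P_0}^PdX/Y^2$ be the $3$-adic
logarithm of $\mathcal C$. Cube roots are unique in $\QQ_3(\sqrt3)$. So a point
$P=(X,Y)$ over this field with $X\in1+3R$ is given by the binomial series
\[
X=(1+9w)^{1/3},\qquad Y=(1+18\epsilon^{-1}w)^{1/3},\qquad w=(X^3-1)/9\in R,
\]
which converge on an open disc containing $R$. On that disc
\[
\frac{dX}{Y^2}=3(1+9w)^{-2/3}(1+18\epsilon^{-1}w)^{-2/3}\,dw
=3\sum_{m\geq0}e_m\frac{3^mw^m}{m!}\,dw,
\]
with $e_0=1$ and all $e_m\in R$. Since $3^m/(m+1)!\in3\ZZ_3$ for $m\geq1$, integration
gives
\begin{equation}\label{eq:log}
\lambda(P)\in3w\,(1+3R)=(X-1)(1+3R).
\end{equation}

The tangent at $P_0$ meets $\mathcal C$ again at
\[
P_1=(X_1,Y_1)=\Bigl(-\frac{2+2\sqrt3}{4+\sqrt3},\,-\frac{2-\sqrt3}{4+\sqrt3}\Bigr),
\qquad X_1-1=-\frac3{13}\,(5+2\sqrt3).
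\]
By \eqref{eq:log}, $\lambda(P_1)\neq0$. Lemma \ref{lem:rank} then shows that
$\lambda(P)\in\QQ\,\lambda(P_1)$ for every $P\in\mathcal C(F)$. If $P$ had
$X\in\QQ\cap(1+3\ZZ_3)$ with $X\neq1$, then \eqref{eq:log} would give
$5+2\sqrt3\in\QQ^*(1+3R)$. This is false, because the unit $5+2\sqrt3$ of $R$ is not
congruent modulo $3$ to a rational integer.
\end{proof}

\end{document}
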